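\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ad}{\operatorname{ad}}
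\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Knapp--Stein kernels and Bergman measures]{Knapp--Stein kernels for Heisenberg parabolic subgroups of Hermitian Lie groups: Weyl transform and Bergman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frahm, Weiske and Zhang computed the Heisenberg group Fourier transform of the Knapp--Stein kernel attached to the Heisenberg parabolic subgroup of a Hermitian Lie group. We give a short direct proof of their formula and determine its constant. After a Fourier transform in the central variable and multiplication by a Gaussian, the kernel is a superposition of dilates of one weighted Bergman measure on a bounded symmetric domain of rank at most two. All eigenvalues then come from a single Chu--Vandermonde sum.
\end{abstract}

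\maketitle

\section*{Introduction}

The invariant Hermitian form on a parabolically induced representation is given by a Knapp--Stein intertwining operator, and unitarity depends on the signs of the eigenvalues of this operator. In the non-compact picture it is a convolution on a nilpotent group, so one hopes to read off the eigenvalues from a Fourier transform. When the nilpotent group is a Heisenberg group, this transform takes values in operators on Fock spaces. It was found by Cowling \cite{Cow82} for $\mathrm{SU}(1,n)$ and by Frahm, Weiske and Zhang \cite{FWZ23} for all Hermitian groups. The argument in higher rank is indirect and rather long. We show here that the defining integral can simply be evaluated, for all groups and all eigenvalues at once.

\subsection*{Statement of the results}

Let $G$ be a simple Hermitian Lie group and $P=MAN$ its Heisenberg parabolic subgroup. The opposite unipotent radical is $\bar N\simeq V_1\times\RR$, where $V_1$ is a Hermitian Jordan triple system of complex dimension $d_1$. By \cite{Fra22}, the Knapp--Stein operator of $\operatorname{Ind}_P^G(1\otimes e^\nu\otimes1)$ is convolution with
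$$ u_\alpha(z,t)=(t^2-\Omega(z))^\alpha,\qquad \alpha=\tfrac12(\nu-d_1-1), $$
where $\Omega$ is an $M$-invariant quartic form on $V_1$. As in the main theorem of \cite{FWZ23}, we assume throughout that $\fg\not\simeq\fsp(n,\RR)$; in the excluded case $\Omega=0$.

For $\lambda\in\RR^\times$ let $\sigma_\lambda$ be the representation of $\bar N$ on the Fock space $\cF_\lambda$. The Lie algebra $\fm$ acts there through the metaplectic representation, and the eigenspaces of the Weyl transform $\sigma_\lambda(u_\alpha)$ are built from its irreducible components.

\begin{thmalph}[see Theorem~\ref{thm:dec}]\label{thm:A}
Under $\fm$, the Fock space is a multiplicity-free direct sum $\cF_\lambda=\bigoplus_k\cF_{\lambda,k}$ of irreducible representations. Here $k\geq0$ if $\fg\not\simeq\fsu(p,q)$, and $k\in\ZZ$ if $\fg=\fsu(p,q)$, with $k\leq0$ if $p=1$ and $k\geq0$ if $q=1$.
\end{thmalph}

\begin{thmalph}[see Theorem~\ref{thm:main}]\label{thm:B}
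The Weyl transform $\sigma_\lambda(u_\alpha)$ acts on $\cF_{\lambda,k}$ by the scalar $\cE(\alpha,k)|\lambda|^{-2\alpha-d_1-1}$. If $\fg\not\simeq\fsu(p,q)$ and $V_1$ has characteristic $(a_1,b_1)$, then
$$ \cE(\alpha,k)=4\pi^{d_1+\frac12}\,\frac{2^{2\alpha-1}(-\alpha-b_1-1)_k\,\Gamma(\alpha+\frac{a_1+2}2)\,\Gamma(\alpha+\frac{d_1+1}2)}{\Gamma(-\alpha)\,\Gamma(\alpha+a_1+b_1+2+k)}. $$
If $\fg=\fsu(p,q)$, then
$$ \cE(\alpha,k)=2^{1-d_1}\pi^{d_1+1}\,\frac{(-1)^k\,\Gamma(\alpha+1)\,\Gamma(2\alpha+p+q-1)}{\Gamma(-\alpha)\,\Gamma(\alpha+p+k)\,\Gamma(\alpha+q-k)}. $$
These are identities between meromorphic functions of $\alpha\in\CC$.
\end{thmalph}

Both theorems are due to \cite{FWZ23}, where the second is stated up to a positive constant. What is new is the proof of Theorem~\ref{thm:B}, which rests on the following observation. An element $z\in V_1$ has two singular values $\sqrt x\geq\sqrt y$, and $|z|^2=x+y$, $-\Omega(z)=(x-y)^2$. Rotating the contour in the central variable gives
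$$ e^{-\lambda|z|^2}\int_\RR u_\alpha(z,t)e^{-i\lambda t}\,dt=-4^{\alpha+1}\sin(\pi\alpha)\int_x^\infty e^{-2\lambda r}(r-x)^\alpha(r-y)^\alpha\,dr. $$
Now $(1-x)^\alpha(1-y)^\alpha$ is the standard Bergman weight on the bounded symmetric domain $\{x<1\}\subset V_1$. So the integral of a homogeneous polynomial against the left hand side is a Gamma factor times a moment of this weight. The $k$-th eigenvalue is the integral of a Laguerre polynomial in one coordinate, and the resulting finite sum is the Chu--Vandermonde sum.

\subsection*{Relation to other work}

The only earlier proof of Theorem~\ref{thm:B} in full generality that we know is the one in \cite{FWZ23}. It has two parts. A recursion in $k$ is extracted from the intertwining property, using the explicit action of $\mathfrak n$ in the induced representation and a series of orthogonal projection formulas. The value at $k=0$ is then reduced, through integrals of ${}_1F_1$ and ${}_2F_1$ functions, to two ${}_3F_2$ series, which are summed separately. Neither part is needed below, and the induced representation plays no role. Our method is closer to the direct evaluation in rank one \cite{Cow82}. Heisenberg parabolically induced representations are studied through their $K$-types in \cite{Zha22} and, for some non-Hermitian groups, in \cite{FHWZ26,vH26}.

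We use no result of \cite{FWZ23}. Sections~\ref{sec:prelim} and~\ref{sec:dec} reprove the facts from that paper that are needed to set up the problem. They follow its approach, except that the Cayley identity is avoided. Theorem~\ref{thm:A} for $\fsu(p,q)$ goes back to Sternberg and Wolf \cite{SW78}. The new argument is in Section~\ref{sec:weyl}, and its ingredients are classical. The contour rotation is the standard passage between two integral representations of the $K$-Bessel function \cite[Chapter~VI]{Wat44}. The Bergman moments are a special case of formulas of Hua \cite{Hua63} and Faraut--Kor\'anyi \cite{FK90}. We include a proof of them, which borrows a substitution from Anderson's evaluation of the Selberg integral \cite{And91}.

\subsection*{Notation}

\begin{itemize}
\item $(s)_k=s(s+1)\cdots(s+k-1)$, and inner products are linear in the first variable.
\item $dz$ is the Lebesgue measure of the inner product on $V_1$, and $dz\,dt$ is the Haar measure on $\bar N$.
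\item $\cP$ is the space of holomorphic polynomials on $V_1$, and $\partial_v$ is the holomorphic derivative in the direction $v$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg grading}

We recall the Jordan description of $\fg$; see \cite{Loo77} and \cite[Section~1]{Zha22}. Let $V$ be the simple Hermitian Jordan triple system of $G/K$. Its product $\{u,v,w\}=D(u,v)w$ is symmetric in $u,w$, conjugate linear in $v$, and satisfies
\begin{equation}\label{eq:jordan}
[D(u,v),D(u',v')]=D(\{u,v,u'\},v')-D(u',\{v,u,v'\}).
\end{equation}
Tripotents are defined by $\{c,c,c\}=2c$. The inner product satisfies $D(u,v)^*=D(v,u)$ and gives minimal tripotents norm one. We have $\fg=\fk\oplus\fp$, where $\fk$ is the algebra of derivations of $V$, spanned by the $iD(v,v)$, and $\fp=\{\xi_v:v\in V\}$ is a copy of $V$, with
$$ [T,\xi_v]=\xi_{Tv}\quad(T\in\fk),\qquad[\xi_v,\xi_w]=D(v,w)-D(w,v). $$

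Fix a minimal tripotent $e$, and let $V_j$ be the $j$-eigenspace of $D(e,e)$. Then $V=V_2\oplus V_1\oplus V_0$, $V_2=\CC e$, $\{V_i,V_j,V_k\}\subseteq V_{i-j+k}$, and $\{v,v',e\}=\langle v,v'\rangle e$ for $v,v'\in V_1$. For $v\in V_1$ put
\begin{gather*}
\kappa_v=D(e,v)-D(v,e),\qquad n_v=\xi_v+\kappa_v,\qquad\bar n_v=\xi_v-\kappa_v,\\
E=\tfrac12(\xi_{ie}-iD(e,e)),\qquad F=\tfrac12(\xi_{ie}+iD(e,e)).
\end{gather*}
The eigenspaces of $\ad\xi_e$ for the eigenvalues $-2,\dots,2$ are $\RR F$, $\{\bar n_v\}$, $\fm\oplus\RR\xi_e$, $\{n_v\}$ and $\RR E$, where
$$ \fm=\fl\oplus\{\xi_w:w\in V_0\},\qquad\fl=\{T\in\fk:Te=0\}. $$
We identify $(v,t)\in V_1\times\RR$ with $\exp(\bar n_v+tF)\in\bar N$.

\subsection{The quartic invariant}

The form $\Omega$ is defined by $\Omega(v)F=\frac1{4!}\ad(\bar n_v)^4E$. It is $\fm$-invariant because $\fm$ commutes with $E$ and $F$.

\begin{lemma}\label{lem:brackets}
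For $v,v'\in V_1$, $T\in\fl$ and $w\in V_0$ we have:
\begin{enumerate}
\item $[\bar n_v,\bar n_{v'}]=4\Im\langle v,v'\rangle F$, \ $[T,\bar n_v]=\bar n_{Tv}$, \ $[\xi_w,\bar n_v]=\bar n_{\{e,v,w\}}$;
\item $\Omega(v)=|v|^4-\langle\{v,v,v\},v\rangle$ and $|\{v,e,v\}|^2=|v|^4+\Omega(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenvector of $\ad\xi_e$ with non-zero eigenvalue is determined by its $\fp$-component. We have $\kappa_vv'=\langle v',v\rangle e-\{v,e,v'\}$, $\kappa_vw=\{e,v,w\}$ and $\kappa_ve=-v$. Comparing $\fp$-components gives (1), and also $[\bar n_v,E]=n_{iv}$.

Put $A=D(e,v)$ and $B=A^*=D(v,e)$, so that $\kappa_v=A-B$ and $\kappa_{iv}=-i(A+B)$. By \eqref{eq:jordan}, $[A,B]=|v|^2D(e,e)-D(v,v)$. Hence
$$ \mu(v):=\tfrac12[\bar n_v,n_{iv}]=\xi_{iBv}+i\big(|v|^2D(e,e)-2D(v,v)\big), $$
and $ABv=[A,B]v+BAv=2|v|^2v-\{v,v,v\}$. By (1), $[\mu(v),\bar n_v]=\bar n_{v'}$ with $v'=3i(|v|^2v-\{v,v,v\})$. Therefore $\Omega(v)=-\frac1{12}\cdot4\Im\langle v,v'\rangle$, which is the first formula in (2). The second follows from $|Bv|^2=\langle ABv,v\rangle$.
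\end{proof}

\subsection{The bounded symmetric domain in $V_1$}\label{sec:domain}

There are two cases; see \cite[Section~2.2 and the tables]{Zha22}.

\emph{The simple case, $\fg\not\simeq\fsu(p,q)$.} Here $V_1$ is simple of rank two. Its characteristic $(a_1,b_1)$ is $(2,n-4)$, $(n-4,0)$, $(4,2)$, $(6,4)$ for $\fg=\fso^*(2n)$, $\fso(2,n)$, $\mathfrak e_{6(-14)}$, $\mathfrak e_{7(-25)}$, respectively, and $a_1>0$. The minimal tripotents of $V_1$ are minimal in $V$. We fix one, $c$, and put $b_1'=b_1$.

\emph{The case $\fg=\fsu(p,q)$.} Here $V$ is the space of $p\times q$ matrices, $e=E_{11}$, and $V_1=\CC^{p-1}\oplus\CC^{q-1}$ consists of the remaining entries of the first column and the first row. We fix unit vectors $c\in\CC^{p-1}$ and $c'\in\CC^{q-1}$ (when these spaces are non-zero) and put $(a_1,b_1,b_1')=(0,p-2,q-2)$.

In both cases we write
$$ \gamma=a_1+b_1+2,\qquad\text{so that}\qquad d_1=\gamma+b_1'. $$
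By the spectral theorem, each $z\in V_1$ is of the form $\sqrt x\,c_1+\sqrt y\,c_2$ with $x\geq y\geq0$ and orthogonal minimal tripotents $c_1,c_2$. For $\fsu(p,q)$, the numbers $x,y$ are the squared lengths of the two components of $z$, and $y=0$ if $p$ or $q$ is $1$. Since $\langle\{z,z,z\},z\rangle=2x^2+2y^2$, Lemma~\ref{lem:brackets} gives
\begin{equation}\label{eq:xy}
|z|^2=x+y,\qquad\Omega(z)=-(x-y)^2,\qquad|\{z,e,z\}|^2=4xy.
\end{equation}
The bounded symmetric domain of $V_1$ and its defining function are
$$ \cB=\{z\in V_1:x<1\},\qquad h(z)=(1-x)(1-y). $$
For $\fsu(p,q)$ the domain is a product of two unit balls. In the simple case we use two standard facts \cite{FK90,Loo77}.
\begin{itemize}
\item[(F1)] (Polar coordinates.) The image of $dz$ under $z\mapsto(x,y)$ is a constant multiple of $(x-y)^{a_1}(xy)^{b_1}\,dx\,dy$.
\item[(F2)] (Bergman kernel.) The Bergman kernel of $\cB$ is a multiple of $h(z,w)^{-\gamma}$, where $h(z,w)$ is a polynomial in $z,\bar w$ with $h(z,z)=h(z)$ and $h(z,sc)=1-\bar s\langle z,c\rangle$. In particular, the measure $h(z)^{-\gamma}dz$ and the function $h(z)h(w)|h(z,w)|^{-2}$ are invariant under the transitive group $\operatorname{Aut}(\cB)$.
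\end{itemize}

\subsection{The Weyl transform}\label{sec:defweyl}

For $\lambda>0$, the Fock space $\cF_\lambda$ is the completion of $\cP$ in $L^2(V_1,e^{-2\lambda|z|^2}dz)$, and $\bar N$ acts on it by
$$ \sigma_\lambda(v,t)\zeta(z)=e^{-i\lambda t-\lambda|v|^2-2\lambda\langle z,v\rangle}\zeta(z+v). $$
The representation $(\sigma_{-\lambda},\cF_{-\lambda})$ is its complex conjugate. The Weyl transform of an integrable function $u$ is $\sigma_\lambda(u)=\int u(v,t)\sigma_\lambda(v,t)\,dv\,dt$.

For a tempered distribution $u$ this formula is read weakly. If $\zeta,\eta\in\cP$, then $\langle\sigma_\lambda(v,t)\zeta,\eta\rangle$ is $e^{-i\lambda t-\lambda|v|^2}$ times a polynomial in $v,\bar v,\lambda^{\pm1}$. So for $\varphi\in C_c^\infty(0,\infty)$ the function
$$ \Phi(v,t)=\int_0^\infty\varphi(\lambda)\langle\sigma_\lambda(v,t)\zeta,\eta\rangle\,d\lambda $$
is a Schwartz function, and $\langle\sigma_\lambda(u)\zeta,\eta\rangle$ is defined as the distribution $\varphi\mapsto u(\Phi)$ in the variable $\lambda$. The same applies to $\lambda<0$.

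Since $\Omega\leq0$, the kernel $u_\alpha$ is locally integrable, tempered and holomorphic in $\alpha$ for $\Re\alpha>-\frac12$. Being a power of a non-negative polynomial, it extends to a meromorphic family of tempered distributions on the whole $\alpha$-plane \cite{Ber72}.

\subsection{The metaplectic representation}

Let $\lambda>0$. By Lemma~\ref{lem:brackets}(1), $\fm$ acts on $V_1$ preserving the symplectic form $\Im\langle\cdot,\cdot\rangle$. The metaplectic representation $\tau_\lambda$ satisfies $\tau_\lambda(g)\sigma_\lambda(v,t)\tau_\lambda(g)^{-1}=\sigma_\lambda(gv,t)$. Its differential $d\tau_\lambda(T)$ is skew-symmetric on $\cP$. It is the unique symmetrized quadratic expression in the operators $d\sigma_\lambda(v)=\partial_v-2\lambda\langle z,v\rangle$ such that
\begin{equation}\label{eq:met}
[d\tau_\lambda(T),d\sigma_\lambda(v)]=d\sigma_\lambda(Tv)\qquad(v\in V_1);
\end{equation}
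see \cite[Chapter~4]{Fol89}. For $w\in V_0$ let $Q_w(z)=\langle\{z,e,z\},w\rangle$, viewed also as a multiplication operator, and let $\cQ=\{Q_w:w\in V_0\}$.

\begin{lemma}\label{lem:action}
For $T\in\fl$ and $w\in V_0$,
$$ d\tau_\lambda(T)=-\partial_{Tz}-\tfrac12\tr_{V_1}T,\qquad d\tau_\lambda(\xi_w)=\lambda(Q_w-Q_w^*). $$
Thus, in the Harish-Chandra decomposition $\fm^\CC=\fp_\fm^+\oplus\fl^\CC\oplus\fp_\fm^-$, the space $\fp_\fm^-$ acts by the operators $Q_w$ and $\fp_\fm^+$ by the operators $Q_w^*$.
\end{lemma}

\begin{proof}
The adjoint of $2\lambda\langle z,v\rangle$ is $\partial_v$, so both operators are symmetrized quadratic expressions. For $T\in\fl$, \eqref{eq:met} is immediate. Put $v'=\{e,v,w\}$. Then
$$ [\lambda Q_w,d\sigma_\lambda(v)]=-2\lambda\langle\{v,e,z\},w\rangle=-2\lambda\langle z,v'\rangle, $$
and taking adjoints gives $[\lambda Q_w^*,d\sigma_\lambda(v)]=-\partial_{v'}$. This is \eqref{eq:met} for $\xi_w$. Finally, $\fp_\fm^\pm$ is spanned by the elements $\xi_w\mp i\xi_{iw}$, and $Q_{iw}=-iQ_w$.
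\end{proof}

\section{Decomposition of the Fock space}\label{sec:dec}

Put $\zeta_k(z)=\langle z,c\rangle^k$ for $k\geq0$ and, for $\fsu(p,q)$, $\zeta_{-k}(z)=\langle z,c'\rangle^k$. The index $k$ thus has the range given in Theorem~\ref{thm:A}. Let $\cP_k\subseteq\cP$ be the $\fm$-submodule generated by $\zeta_k$; by Lemma~\ref{lem:action} it does not depend on $\lambda>0$. Let $\cF_{\lambda,k}$ be its closure in $\cF_\lambda$, and $\cF_{-\lambda,k}$ the complex conjugate of $\cF_{\lambda,k}$.

\subsection{The action of $\fl$}

The algebra $\fl$ acts on $V_1$ by derivations. It contains $Z_1=i(2-D(e,e))$, which acts on $V_1$ as $i$, and the elements $i(|v|^2D(e,e)-2D(v,v))$ for $v\in V_1$. Hence its image is the whole derivation algebra of $V_1$, which is spanned by the $iD(v,v)|_{V_1}$.

\begin{lemma}\label{lem:hks}
The $\fl$-module $\cP$ is multiplicity-free. For a suitable ordering of the roots and some $\Delta\in\cQ$, the highest weight vectors of its irreducible summands are the non-zero polynomials $\Delta^j\zeta_k$, $j\geq0$.
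\end{lemma}

\begin{proof}
In the simple case we use the Hua--Kostant--Schmid theorem \cite{Sch69,Upm86}. It states that $\cP=\bigoplus_{m_1\geq m_2\geq0}W_{m_1,m_2}$, where the summands are irreducible and pairwise inequivalent, with highest weight vectors $\langle z,c\rangle^{m_1-m_2}\Delta(z)^{m_2}$ for a certain quadratic form $\Delta$. The space $\cQ$ is an $\fl$-submodule of $W_{2,0}\oplus W_{1,1}$. By \eqref{eq:xy} it is non-zero and its elements vanish at $c$, so $\zeta_2\notin\cQ$. Hence $\cQ=W_{1,1}\ni\Delta$.

For $\fsu(p,q)$, the irreducible summands under $\mathfrak u(p-1)\oplus\mathfrak u(q-1)$ are the spaces of bihomogeneous polynomials, with highest weight vectors $\langle z,c\rangle^m\langle z,c'\rangle^n$. Since $\{z,e,z\}=2ze^*z$, we can take $\Delta=\langle z,c\rangle\langle z,c'\rangle$, or $\Delta=0$ if $p$ or $q$ is $1$.
\end{proof}

\subsection{The action of $\fm$}

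\begin{theorem}\label{thm:dec}
For $\lambda>0$, the $\cP_k$ are irreducible, pairwise inequivalent unitary highest weight modules of $\fm$ with highest weight vectors $\zeta_k$, and $\cP=\bigoplus_k\cP_k$ orthogonally.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:action} we have $\Delta^j\zeta_k\in\cP_k$, so the $\cP_k$ span $\cP$ by Lemma~\ref{lem:hks}. For $k\geq0$, the polynomial $Q_w^*\zeta_k$ is $\overline{Q_w(c)}$ times a polynomial, and $Q_w(c)=0$ by \eqref{eq:xy}. The same holds for $k<0$ with $c'$. So $\zeta_k$ is a highest weight vector, and $\cP_k=\CC[\cQ]H_k$, where $H_k$ is the irreducible $\fl$-module generated by $\zeta_k$. In particular $H_k$ is the lowest degree part of $\cP_k$.

The operator $d\tau_\lambda(Z_1)$ acts by $-i(n+\frac{d_1}2)$ in degree $n$. So every submodule is graded, and has an invariant orthogonal complement. If $\cP_k$ is split in this way, $H_k$ lies in one of the two summands, which is then all of $\cP_k$. Thus $\cP_k$ is irreducible. An isomorphism $\cP_k\to\cP_l$ preserves degrees, hence maps $H_k$ onto $H_l$, and this forces $k=l$. Consequently the orthogonal projection onto $\cP_k$ vanishes on $\cP_l$ for $l\neq k$.
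\end{proof}

\section{The Weyl transform of $u_\alpha$}\label{sec:weyl}

Both cases of Theorem~\ref{thm:B} are covered by one formula.

\begin{theorem}\label{thm:main}
For $k\geq0$, $\sigma_\lambda(u_\alpha)$ acts on $\cF_{\lambda,k}$ by the scalar $\cE(\alpha,k)|\lambda|^{-2\alpha-d_1-1}$, where
\begin{equation}\label{eq:E}
\cE(\alpha,k)=2^{1-d_1}\pi^{d_1+1}\,\frac{\Gamma(\alpha+\frac{a_1}2+1)\,\Gamma(2\alpha+d_1+1)\,(-\alpha-b_1'-1)_k}{\Gamma(-\alpha)\,\Gamma(\alpha+\frac{a_1}2+b_1'+2)\,\Gamma(\alpha+\gamma+k)}.
\end{equation}
For $\fsu(p,q)$, the eigenvalue on $\cF_{\lambda,-k}$ is obtained by interchanging $p$ and $q$.
\end{theorem}

To obtain Theorem~\ref{thm:B} in the simple case, note that $\frac{a_1}2+b_1'+2=\frac{d_1}2+1$ and apply the duplication formula to $\Gamma(2\alpha+d_1+1)$. For $\fsu(p,q)$, use $(1-\alpha-q)_k/\Gamma(\alpha+q)=(-1)^k/\Gamma(\alpha+q-k)$. The resulting expression is unchanged under $(p,q,k)\mapsto(q,p,-k)$, so it holds for negative $k$ as well.

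\subsection{Integration over the center}

\begin{proposition}\label{prop:center}
Let $-\frac12<\alpha<0$ and $\lambda>0$. The integrals $\int_{-R}^Ru_\alpha(z,t)e^{-i\lambda t}\,dt$ are bounded by $\frac2{2\alpha+1}+\frac4\lambda$ and converge, as $R\to\infty$, to a function $u_\alpha^\lambda(z)$ of $\Omega(z)$. If $f\geq0$ is a real polynomial on $V_1$, homogeneous of degree $2n$, then
\begin{equation}\label{eq:transfer}
\int_{V_1}f(z)e^{-\lambda|z|^2}u_\alpha^\lambda(z)\,dz=-\frac{4^{\alpha+1}\sin(\pi\alpha)\,\Gamma(2\alpha+d_1+1+n)}{(2\lambda)^{2\alpha+d_1+1+n}}\int_\cB f(z)h(z)^\alpha\,dz.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=x-y$. The function $u_\alpha(z,t)=(t^2+\delta^2)^\alpha$ is at most $|t|^{2\alpha}$ and decreases in $|t|$. The second mean value theorem on $|t|\geq1$ therefore gives the bound and the convergence. We have
$$ u_\alpha^\lambda(z)=2\Re\int_0^\infty(t^2+\delta^2)^\alpha e^{i\lambda t}\,dt. $$
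Rotate the path through the first quadrant onto $t=is$, $s>0$. This is allowed by Jordan's lemma, the singularity at $i\delta$ being integrable. The segment $s<\delta$ contributes a purely imaginary number, and for $s>\delta$ we have $(t^2+\delta^2)^\alpha=e^{i\pi\alpha}(s^2-\delta^2)^\alpha$. Hence
$$ u_\alpha^\lambda(z)=-2\sin(\pi\alpha)\int_\delta^\infty(s^2-\delta^2)^\alpha e^{-\lambda s}\,ds. $$
Substitute $s=2r-x-y$. Then $s^2-\delta^2=4(r-x)(r-y)=4r^2h(z/\sqrt r)$, and $s>\delta$ means $z/\sqrt r\in\cB$. Thus
$$ e^{-\lambda|z|^2}u_\alpha^\lambda(z)=-4^{\alpha+1}\sin(\pi\alpha)\int_0^\infty e^{-2\lambda r}r^{2\alpha}\,(\mathbf 1_\cB h^\alpha)(z/\sqrt r)\,dr. $$
Multiply by $f(z)$ and integrate over $z$ first, which Tonelli's theorem permits. Replacing $z$ by $\sqrt r\,z$ produces the factor $r^{d_1+n}$, and the $r$-integral is a Gamma integral.
\end{proof}

\subsection{Moments of the Bergman measure}

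Write $z_1=\langle z,c\rangle$.

\begin{lemma}\label{lem:moments}
For $\alpha>-1$ and $n\geq0$, the integrals $I_n=\int_\cB|z_1|^{2n}h(z)^\alpha\,dz$ are given by
$$ I_n=\frac{n!}{(\alpha+\gamma)_n}\,I_0,\qquad I_0=\pi^{d_1}\frac{\Gamma(\alpha+1)\,\Gamma(\alpha+\frac{a_1}2+1)}{\Gamma(\alpha+\gamma)\,\Gamma(\alpha+\frac{a_1}2+b_1'+2)}. $$
\end{lemma}

\begin{proof}
For $\fsu(p,q)$, $I_n$ is a product of two Dirichlet integrals over unit balls:
$$ I_n=\frac{\pi^{p-1}n!\,\Gamma(\alpha+1)}{\Gamma(\alpha+p+n)}\cdot\frac{\pi^{q-1}\Gamma(\alpha+1)}{\Gamma(\alpha+q)}. $$
This is the claim, so we turn to the simple case.

\emph{The value of $I_0$.} Use (F1), and write $(x-y)^{a_1-1}$ as a constant times the beta integral $\int_y^x((x-s)(s-y))^{a_1/2-1}ds$. For fixed $s$, the substitution $X=xy/s$, $Y=(1-x)(1-y)/(1-s)$ maps $\{0<y<s<x<1\}$ bijectively onto the triangle $\{X,Y>0,\ X+Y<1\}$, and
$$ (x-s)(s-y)=s(1-s)(1-X-Y),\qquad(x-y)\,dx\,dy=s(1-s)\,dX\,dY. $$
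So, up to a factor independent of $\alpha$, $I_0$ equals
$$ \int_0^1s^{b_1+\frac{a_1}2}(1-s)^{\alpha+\frac{a_1}2}\,ds\cdot\iint X^{b_1}Y^\alpha(1-X-Y)^{\frac{a_1}2-1}\,dX\,dY. $$
These two beta integrals give the stated Gamma quotient, times a constant. As $\alpha\to\infty$ the quotient is asymptotic to $\alpha^{-d_1}$, whereas
$$ \alpha^{d_1}I_0=\int_{\sqrt\alpha\,\cB}h(z/\sqrt\alpha)^\alpha\,dz\longrightarrow\int_{V_1}e^{-|z|^2}\,dz=\pi^{d_1}, $$
the integrand being dominated by its limit. So the constant is $\pi^{d_1}$.

\emph{The dependence on $n$.} Put $\beta=\alpha+\gamma$. By (F2), the integral of $\big(h(z)h(w)|h(z,w)|^{-2}\big)^\beta$ against $h(z)^{-\gamma}dz$ does not depend on $w\in\cB$. Comparing $w=sc$ with $w=0$ gives
$$ \int_\cB|1-sz_1|^{-2\beta}h(z)^\alpha\,dz=(1-s^2)^{-\beta}I_0\qquad(0\leq s<1). $$
Expand both sides for small $s$. As $\cB$ and $h$ are invariant under $z\mapsto e^{i\theta}z$, the coefficients of $s^{2n}$ give $\big((\beta)_n/n!\big)^2I_n=\big((\beta)_n/n!\big)I_0$.
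\end{proof}

\subsection{The eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of the asserted identity are meromorphic in $\alpha$, so we may assume $-\frac12<\alpha<0$. Then $u_\alpha$ and $\cE(\alpha,k)$ are real, and by complex conjugation we may assume $\lambda>0$. By the bound in Proposition~\ref{prop:center} and dominated convergence, the distribution defined in Section~\ref{sec:defweyl} is the function
$$ \langle\sigma_\lambda(u_\alpha)\zeta,\eta\rangle=\int_{V_1}u_\alpha^\lambda(v)\langle\sigma_\lambda(v,0)\zeta,\eta\rangle\,dv\qquad(\zeta,\eta\in\cP). $$

\emph{Step 1: $\sigma_\lambda(u_\alpha)$ is a scalar on $\cP_k$.} For $T\in\fm$, the covariance of $\tau_\lambda$ gives
$$ \langle\sigma_\lambda(v,0)d\tau_\lambda(T)\zeta,\eta\rangle+\langle\sigma_\lambda(v,0)\zeta,d\tau_\lambda(T)\eta\rangle=-\frac d{ds}\Big|_{s=0}\langle\sigma_\lambda(e^{sT}v,0)\zeta,\eta\rangle. $$
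The right hand side integrates to zero against the bounded function $u_\alpha^\lambda$, since $e^{sT}$ preserves $\Omega$ and $dv$. So the form $\langle\sigma_\lambda(u_\alpha)\zeta,\eta\rangle$ is $\fm$-invariant. Taking $T=Z_1$, we see that it vanishes on homogeneous polynomials of different degrees. Hence $\sigma_\lambda(u_\alpha)$ is a degree preserving endomorphism of $\cP$ commuting with $\fm$. By Lemma~\ref{lem:hks} it maps $\zeta_k$ to a multiple $\varepsilon_k\zeta_k$, and so it equals $\varepsilon_k$ on $\cP_k$.

\emph{Step 2: the value of the scalar.} Let $k\geq0$; the case $k<0$ for $\fsu(p,q)$ is the same with $c'$ in place of $c$. Complete $z_1$ to orthonormal coordinates, in which the monomials are orthogonal. Then $\langle\sigma_\lambda(v,0)\zeta_k,\zeta_k\rangle/\|\zeta_k\|^2$ is the coefficient of $z_1^k$ in $e^{-\lambda|v|^2-2\lambda\langle z,v\rangle}(z_1+v_1)^k$, which is the Laguerre function
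$$ e^{-\lambda|v|^2}\sum_{n=0}^k\binom kn\frac{(-2\lambda|v_1|^2)^n}{n!}. $$
Integrate it against $u_\alpha^\lambda$ term by term, using \eqref{eq:transfer} and Lemma~\ref{lem:moments}:
$$ \varepsilon_k=-2^{1-d_1}\sin(\pi\alpha)\,\Gamma(2\alpha+d_1+1)\,I_0\,\lambda^{-2\alpha-d_1-1}\sum_{n=0}^k(-1)^n\binom kn\frac{(2\alpha+d_1+1)_n}{(\alpha+\gamma)_n}. $$
The Chu--Vandermonde identity \cite[Corollary~2.2.3]{AAR99} states that
$$ \sum_{n=0}^k(-1)^n\binom kn\frac{(B)_n}{(C)_n}=\frac{(C-B)_k}{(C)_k}. $$
Since $d_1=\gamma+b_1'$, our sum equals $(-\alpha-b_1'-1)_k/(\alpha+\gamma)_k$. Inserting the value of $I_0$ and $-\sin(\pi\alpha)\Gamma(\alpha+1)=\pi/\Gamma(-\alpha)$ gives \eqref{eq:E}.
\end{proof}

\begin{remark}
Away from its poles, $\cE(\alpha,k)$ grows at most polynomially in $k$, and $\cP_k$ lies in degrees at least $|k|$. So the diagonal operator in Theorem~\ref{thm:main} is continuous on the smooth vectors of $\sigma_\lambda$, and the identity extends to them from the dense subspace of polynomials.
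\end{remark}

\end{document}
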